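# Tilted Ising interfaces as dimers with small holes: a short proof of the Gaussian free field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laslier and Lubetzky proved that tilted low-temperature interfaces of the 3D Ising model, and of three related models, have a Gaussian free field (GFF) scaling limit. We give a much shorter proof of the full theorem. Seen along $(1,1,1)$, the interface is a lozenge tiling with holes, and each hole costs energy proportional to its size. The holes need not be tileable, but they are Grassmann monomials, so the model is a uniformly small perturbation of free fermions. We analyse such perturbations by a self-contained renormalization argument, in which the vanishing of the beta function and the Gaussianity of the limit follow from two symmetries.

## 1. Introduction

### 1.1 The theorem

Index cubes by $\mathbb Z^3$ and write $\xi(x)=1$ for a plus spin and $0$ for a minus spin. Fix $\theta_1,\theta_2>0$ and integers $\Theta_i$ with $\Theta_i/n\to\theta_i$. Configurations are invariant under
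$$\Gamma=\langle(n,0,-\Theta_1),(0,n,-\Theta_2)\rangle .$$
They equal $1$ far below the plane spanned by $\Gamma$ and $0$ far above it. Their weight is $e^{-\beta|\mathcal I|}$, where $\mathcal I$ is the set of disagreeing bonds modulo $\Gamma$. The height is $\mathfrak h(z)=\sum_j(\xi(z,j)-1_{j<0})$. The four models of [LL26] are:

- **Ising:** spins are frozen beyond vertical distance $M=\lceil e^{n^2}\rceil$ from the plane, and $\mathfrak h$ is computed after erasing bubbles (§2).
- **Ising Interface:** every cube is joined to the end of its own sign by a path of equal spins, whose steps join cubes sharing a face or an edge. The cutoff satisfies $M/n^2\to\infty$, or $M=\infty$.
- **SOS:** $\xi$ is nonincreasing in $x_3$.
- **HMSOS:** $\xi$ is nonincreasing in $x_2$ and $x_3$.

**Theorem** ([LL26, Theorem 1]). *For $\beta\ge\beta_0(\theta_1,\theta_2)$, in each of the four models:*

1. *The gradients of $\mathfrak h$ converge locally in law as $n\to\infty$.*
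2. *There are $\upsilon>0$ and an invertible linear map $\mathsf L$ such that, under the limit law and jointly for $f\in C_c^\infty(\mathbb R^2)$ with $\int f=0$,*
$$\langle\mathfrak h_r,f\rangle:=\sum_z(\mathfrak h(z)-\mathbf E\mathfrak h(z))\int_{z/r+[0,1/r)^2}f\ \Longrightarrow\ \langle\upsilon\,\mathrm{GFF}\circ\mathsf L,f\rangle\qquad(r\to\infty).$$

### 1.2 Previous work

At $\beta=\infty$ the interface is a lozenge tiling, and the GFF limit is classical [KOS, dT]. Sheffield [S] proved roughness of SOS at irrational slopes. Giuliani, Mastropietro and Toninelli [GMT17, GMT20] treated weakly interacting dimers, using the vanishing of the Luttinger beta function [BM]. Their method was extended to weakly non-planar dimers in [GRT], and to SOS with an added potential in [LL24].

The only previous proof of the theorem that I know is [LL26]. It maps the interface to a tiling by three sorting moves. The resulting interaction is large on rare patterns. That proof therefore needs a thin/fat decomposition, an extension of the multiscale analysis of [GMT20], witness estimates, and a reconstruction of the interface for each model.

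### 1.3 What is new

The theorem is the same; the proof is new in four respects.

1. **The interface is never approximated by a tiling** (§3). Leaving the holes unfilled makes the interaction uniformly small and treats all four models at once.
2. **The beta function vanishes by covariance under momentum shifts** (§4.3). The anomaly is a local coordinate that the renormalization map preserves. This replaces the continuum reference model.
3. **Gaussianity follows from lattice gauge invariance and a particle–hole symmetry** (§6).
4. **The prescribed slope is reached by convexity** (§5).

No result of [LL24, LL26, GMT17, GMT20, BM] is used. I do not reprove the supplementary results of [LL26]: its theorem on typically small interactions, Sobolev convergence, and the joint limit with bulk spins.

Several ideas are borrowed. The holes are Dobrushin's walls [D] in the diagonal direction; compare [DMN]. The sign computation resembles the encoding of [BK]. The multiscale scheme comes from [BGPS, GMT20], and its Banach-space form from [GMR]. The link between separate conservation laws and the beta function is due to [DM, BM]. The connectivity argument in §2, the band-limited sources and curl argument in §6, and the volume comparison in §7 are adapted from [LL26]. All are proved here.

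### 1.4 Results used without proof

**(E1) Cluster expansion** [KP]. Consider a hard-core gas of connected sets $\mathcal C$ in a graph of bounded degree, with activities $e^{-\beta|\mathcal C|}$ and $\beta$ large. The log partition function of any finite subfamily is a sum over the clusters in that subfamily. Cluster weights do not depend on the subfamily. Clusters of total size $m$ through a given point have total absolute weight at most $e^{-\beta m/2}$.

**(E2) Tree formula** [Le; GMR, App. D]. The joint cumulant of $p$ Grassmann monomials, under a Gaussian with covariance $g$, equals
$$\sum_{\mathsf T}\pm\prod_{l\in\mathsf T}g_l\int d\pi_{\mathsf T}(t)\,\det\big(t_{i(a)i(b)}\,g_{ab}\big).$$
Here $\mathsf T$ is a set of $p-1$ contractions joining the monomials into a tree. The determinant is over the remaining legs, and $i(a)$ is the monomial containing leg $a$. The measure $\pi_{\mathsf T}$ is a probability measure on Gram matrices of unit vectors, independent of $g$. By the Gram–Hadamard inequality, every $m\times m$ minor is at most $\gamma^{2m}$ if $\gamma^2\ge(2\pi)^{-2}\int|\hat g|$. On a torus the integral becomes a Riemann sum.

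**(E3) Free dimers** [CKP, KOS, dT]. Put $\delta_1=(0,-1)$, $\delta_2=(1,0)$, $\delta_3=0$, and
$$\mu_u(k)=\sum_{j=1}^3e^{(u+ik)\cdot\delta_j},\qquad \mathfrak f(u)=\int_{[-\pi,\pi]^2}\log|\mu_u|\,\frac{dk}{(2\pi)^2}.$$
Call $u\in\mathbb R^2$ *liquid* if the three weights $e^{u\cdot\delta_j}$ satisfy strict triangle inequalities. Then $\mu_u$ has exactly two zeros $\pm p$, both simple, and $u\mapsto p$ is a local diffeomorphism. On the liquid set, $\mathfrak f$ is smooth with positive definite Hessian, and $\nabla\mathfrak f$ maps onto the open triangle with vertices $\delta_j$. For $u=0$, the torus dimer measures converge, and the height in the limit converges to a nonzero multiple of a GFF.

Note that $4p\notin2\pi\mathbb Z^2$, because a nondegenerate triangle cannot have all its sides parallel to the axes.

## 2. Bubbles and the cutoff

Call two bonds *adjacent* if they lie on a common elementary square. Let $\mathcal C$ be a component of $\mathcal I$. Every square contains an even number of its bonds. So $\mathcal C$ is the disagreement set of a unique periodic configuration $\xi_{\mathcal C}$ vanishing far above, and $\xi=\sum_{\mathcal C}\xi_{\mathcal C}$ modulo 2.

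Call $\mathcal C$ *separating* if $\xi_{\mathcal C}=1$ far below, and *closed* otherwise. The number of separating components is odd. When there is exactly one, erasing bubbles means replacing $\xi$ by that $\xi_{\mathcal C}$. The convention in other cases will not matter.

The Ising Interface constraint holds exactly when $\mathcal I$ is connected. Indeed, a two-bond path along a square between equal spins contains zero or two bonds of $\mathcal C$. So the constraint forces $\xi_{\mathcal C}$ to be constant on each phase, hence equal to $\xi$. Conversely, the plus endpoints of adjacent disagreeing bonds lie on a common square, as do the minus endpoints. Thus a connected $\mathcal I$ borders only one component of each sign.

Put $N=n^2+n\Theta_1+n\Theta_2$, the number of coordinate lines modulo $\Gamma$. A separating component has at least $N$ bonds, and a discretized half-space has exactly $N$.

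**Lemma 1.** *In each model, the gradient law is within $o(1)$ in total variation of the gradient law under the following measure $\mathbf P_n$. It lives on connected $\mathcal I$ with $\mathfrak h(0)=0$ that satisfy the model's monotonicity constraints, and has weight $e^{-\beta|\mathcal I|+U(\mathcal I)}$, where*
$$U(\mathcal I)=\sum_{X\cap\mathcal I\ne\emptyset}U_X,\qquad |U_X|\le e^{-c\beta|X|}.$$
*Here $X$ runs over finite connected sets of bonds. Except in the full Ising model, $U=0$.*

*Proof.* Consider the full Ising model. Adding $\xi_{\mathcal C}+\xi_{\mathcal C'}$ removes two given separating components and respects the boundary condition. By the Peierls argument, there is more than one separating component with probability at most $(CMn^2)^2(Ce^{-\beta})^{2N}=o(1)$.

Given a unique separating component $\mathcal I$, the closed components form a hard-core gas avoiding $\mathcal I$. By (E1), its partition function divided by that of the unrestricted gas is $e^{U_M(\mathcal I)}$. Here $-U_M$ is the total weight of the clusters between the frozen slabs that touch $\mathcal I$. Define $U$ by the same sum without slabs. Grouping clusters by the set $X$ of bonds in or adjacent to them defines $U_X$.

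There is $\epsilon_\beta\to0$ with $|U|\le\epsilon_\beta|\mathcal I|$ and $|U_M-U|\le\epsilon_\beta|\mathcal I|e^{-cR}$, where $R$ is the distance from $\mathcal I$ to the slabs. Therefore
$$\Big|\sum_{j:\ \mathcal I+je_3\text{ fits}}e^{U_M(\mathcal I+je_3)-U(\mathcal I)}-2M\Big|\le C|\mathcal I|e^{\epsilon_\beta|\mathcal I|}.$$
There are at most $C^m$ rooted interfaces of size $m\ge N$, and at least one of size $N$. Hence $\mathbf E_ne^{|\mathcal I|}\le e^{CN}$, with $C$ independent of $\beta$. By Hölder's inequality, the total variation error is at most $CNe^{C\epsilon_\beta N}/M=o(1)$.

For the Interface model the same computation applies with $\epsilon_\beta=0$. For SOS and HMSOS there is nothing to prove. ∎

## 3. Dimers with holes

### 3.1 Diagonal coordinates

Let $d=(1,1,1)$ and $\pi x=(x_1-x_3,x_2-x_3)$. The *columns* $x+\mathbb Zd$ are indexed by $v=\pi x\in\mathbb Z^2$, and bonds project to the edges of a triangular lattice. The bonds over the three sides of a triangle form one bi-infinite increasing path, its *prism*.

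Triangles are the vertices of the honeycomb graph. The black triangle $b_v$ has corners $v,v+(1,0),v+(1,1)$, and the white triangle $w_v$ has corners $v,v+(0,1),v+(1,1)$. The side of $b_v$ parallel to $\pi e_i$ is shared with $w_{v+\delta_i}$; we call this honeycomb edge of *type $i$*.

For a column $v$ and a side $e=(v,v+\pi e_i)$, define
$$h(v)=\sum_{\pi x=v}(\xi(x)-1_{x_3<0}),$$
$$J(e)=\sum_{\pi x=v}(\xi(x)-\xi(x+e_i))=h(v)-h(v+\pi e_i)+1_{i=3}.$$
Then $J$ is a *unit flow*: it is integer valued and sums to $1$ at each honeycomb vertex.

The *shape* of a column is its spin sequence recentred at $h(v)$. Its *extent* is the distance between its first and last changes of spin. A configuration modulo $\mathbb Zd$ is exactly a unit flow together with a shape for each column.

Put $\Lambda=\pi\Gamma$, a lattice of index $N$. We allow all $\Lambda$-periodic flows and shapes. Let $\mathbf J(v)=\sum_iJ(e_{v,i})\delta_i$, where $e_{v,i}$ is the edge of type $i$ at $b_v$. The *winding* is
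$$w=\sum_{v\in\mathbb Z^2/\Lambda}\mathbf J(v)\in\Lambda.$$
It determines the lift $\Gamma_w$ of $\Lambda$ under which $\xi$ is periodic. We define connectedness and $U$ on $\mathbb Z^3/\Gamma_w$ as in §2. The physical lattice $\Gamma$ corresponds to one winding $w_n$, and
$$w_n/N\to\sum_i\rho_i\delta_i,\qquad \rho=\frac{(\theta_1,\theta_2,1)}{1+\theta_1+\theta_2}.$$

A bond $(x,x+e_i)$ is *negative* if $\xi(x)=0$ and $\xi(x+e_i)=1$. Since $\sum_eJ(e)=N$,
$$|\mathcal I|=N+2\,\#\{\text{negative bonds}\}.$$
SOS forbids negative bonds of type 3, and HMSOS forbids those of types 2 and 3.

A triangle is *bad* if its prism contains a negative bond. Otherwise it is *good*: its prism has exactly one disagreement, and its three columns have extent zero.

### 3.2 Pieces

Expand $e^U=\prod_{X\cap\mathcal I\neq\emptyset}(1+(e^{U_X}-1))$. This decorates the interface with a family of sets $X$, each meeting it.

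*Mark* the bad triangles and the triangles whose prisms meet a decoration. Join two triangles if they share a side with $J\ne0$, or if one is marked and their honeycomb distance is at most 10. The resulting components are connected in the honeycomb graph.

A component without marks is a single dimer. Any other component $S$ is a *defect*. It records $J$ on $S$, the shapes at its corners, and the decorations over it, positioned relative to $h$. Its *cost* and *weight* are
$$K=\#\{\text{negative bonds}\}+\sum|X|,\qquad \mathrm{wt}=e^{-2\beta\#\{\text{negative bonds}\}}\prod(e^{U_X}-1).$$
Thus $K\ge1$ and $|\mathrm{wt}|\le e^{-c\beta K}$. Dimers have weight $1$.

*Planar defects* are the finite defects obtained in the same way from decorated configurations on $\mathbb Z^3$ that obey the monotonicity constraints and whose disagreement set has no finite component. A *piece* on the torus is one of the following:

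- a dimer;
- the projection of a planar defect with fewer than $cn$ triangles, where $c$ is a small constant;
- a larger defect of some decorated interface on the torus.

**Lemma 2.**

*(a) Decorated interfaces of all windings, modulo $\mathbb Zd$, correspond bijectively to partitions of the honeycomb torus into pieces. Their weights are $e^{-\beta N}\prod\mathrm{wt}$.*

*(b) A defect of cost $K$ has $|S|+\sum|J|\le CK$ and extents at most $CK^2$. At most $C^K$ defects of cost $K$ contain a given triangle.*

*Proof.* (a) A small torus defect lifts to a planar one, so a decorated interface gives such a partition.

Conversely, take a partition. The flows of its pieces add up to a unit flow. A column of nonzero extent is surrounded by bad triangles, so no two pieces prescribe conflicting shapes. This defines $\xi$ modulo $\mathbb Zd$.

The relative positions of all cubes over a piece are determined by its own flow. Therefore negative bonds, decorations, the numbers $U_X$ and the marks are unchanged by gluing. The components of the glued configuration are thus the given pieces.

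It remains to check that $\mathcal I$ is connected. A closed component meets every prism an even number of times, so it lies over bad triangles. It and all adjacent bonds then lie over a single defect. It would be a closed or finite component in the configuration that the defect came from, which is excluded. If there were three separating components, all triangles would be bad. The partition would then consist of one defect, which comes from a connected interface.

(b) There are at most $2K$ marked triangles, and $S$ lies within distance 11 of them. There are at most $|S|/2+2K$ disagreeing bonds over $S$. This gives the first bound, and at most $C^K$ choices of $(S,J)$.

The flow determines the disagreeing bonds over good triangles. Every other disagreeing bond over $S$ is connected to one of these within $S$. The only exception is when the whole torus is bad; then $\mathcal I$ is connected and can be rooted on a given prism. Counting rooted connected sets gives $C^K$ choices for the remaining bonds, and then $C^K$ choices for the decorations.

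Along a path of at most $CK$ adjacent bonds, $x_3-h(\pi x)$ changes by at most $CK$ per step. This bounds the extents. ∎

### 3.3 Signs

Attach Grassmann variables $\bar\psi(v)$ to $b_v$ and $\psi(v)$ to $w_v$.

**Lemma 3.** *To each unit flow $J$ on a finite vertex set $S$ one can assign a signed product $\Psi_J$ of the variables in $S$, with the following properties. The assignment is local and translation covariant, and a dimer $bw$ receives $\bar\psi_b\psi_w$. If unit flows $J_1,J_2,\dots$ live on the parts of a partition of the torus, then the Berezin integral $\int\prod_i\Psi_{J_i}$ is a sign $\sigma(w)$ depending only on the total winding modulo $4\Lambda$.*

*Proof.* Take anticommuting Clifford generators with $c_b^2=1$ and $c_w^2=-1$, and put $c_e=c_bc_w$. Then $c_e^2=1$, and distinct edges anticommute exactly when they meet. Define
$$\mathsf C(J)=(-1)^{\sum_e\binom{J(e)}2}\prod_{\text{type }1}c_e^{J(e)}\prod_{\text{type }2}c_e^{J(e)}\prod_{\text{type }3}c_e^{J(e)} .$$
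This is a signed product of the generators in $S$. Replace them by Grassmann variables to get $\Psi_J$. The map $\mathsf C$ is multiplicative for disjoint vertex sets and depends only on $J$ modulo 4.

Two unit flows on the torus with equal winding differ by a sum of hexagon boundaries $\partial$, with alternating values $\pm1$. So it suffices to show $\mathsf C(J+\partial)=\mathsf C(J)$.

Reorder $\mathsf C(J)\mathsf C(\partial)$ by type, and write $J_i$ for the flow of type $i$ at a given vertex. A hexagon vertex whose two hexagon edges have types $\{1,2\}$, $\{2,3\}$ or $\{3,1\}$ contributes respectively $J_2$, $J_3$ or $J_2+J_3=1-J_1$ to the exponent of $-1$. The total is $\sum_{e\in\partial}J(e)$ modulo 2. The binomial factors change the exponent by the same sum, plus a constant.

Since $\mathsf C(\partial)$ is a scalar, $\mathsf C(J+\partial)=\pm\mathsf C(J)$, with the same sign for every $J$ that sums to $1$ at the six vertices. Take $J$ to be a perfect matching of the hexagon alone. The two matchings differ by a 3-cycle, so the sign is $+$. ∎

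Let $Z_w>0$ be the total weight of winding $w$, divided by $e^{-\beta N}$, with $Z_w=0$ for empty sectors. Write $\langle A,J\rangle=\sum_vA(v)\cdot\mathbf J(v)$ for $A:\mathbb Z^2\to\mathbb C^2$. Overlapping monomials multiply to zero, so Lemmas 2 and 3 give
$$\int\exp\Big(\sum_{\text{pieces}}\mathrm{wt}\;e^{\langle u+i\vartheta+A,J\rangle}\Psi_J\Big)=\sum_w\sigma(w)Z_we^{(u+i\vartheta)\cdot w}\,\mathbb E\big[e^{\langle A,J\rangle}\mid w\big].\tag{1}$$
The dimers give the quadratic form with symbol $\mu_u$. On small pieces the *twist* $\vartheta$ acts by $\psi(v)\mapsto e^{i\vartheta\cdot v}\psi(v)$ and $\bar\psi(v)\mapsto e^{-i\vartheta\cdot v}\bar\psi(v)$. That is, it shifts the momentum grid.

A **weak model** is a planar model with quadratic part $\mu_u$ and interaction
$$V(\psi,A)=\sum_J\mathsf v(J)e^{\langle A,J\rangle}\Psi_J+\sum_{\text{dimers }J}e^{\langle u,J\rangle}(e^{\langle A,J\rangle}-1)\Psi_J .$$
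Here $J$ runs over unit flows on finite sets $S$, the coefficients $\mathsf v$ are real and translation invariant, and
$$\sup_x\sum_{J:\,S\ni x}|\mathsf v(J)|\,e^{(\operatorname{diam}S+\sum|J|)/\epsilon}\le\epsilon .$$
By Lemma 2(b), our four models are weak for any given $\epsilon$ once $\beta$ is large. Their torus interactions differ from the periodized planar ones by terms of total size $O(e^{-cn})$.

## 4. Renormalization

Fix a closed liquid ball $\mathcal U$ around the point $u_0$ with $\nabla\mathfrak f(u_0)=\sum\rho_i\delta_i$. Estimates are uniform for $u$ near $\mathcal U\cup\{0\}$ and for $\Lambda/n$ in a compact set of lattices.

We choose, in this order, a large scale ratio $L$, a small radius $\eta$, a small initial scale $s$, and $\epsilon$. Constants $C_0$ do not depend on $L$. Constants $C$ may depend on $L$ but not on $s$.

### 4.1 Gaussian integration

We use Grassmann fields $\bar\psi_\omega,\psi_\omega$ on $\mathbb R^2$, with $\omega=\pm$, and a commuting source $A$ with two components. A *potential* $V$ is a formal sum of integrals of kernels $V_{q,m}$, with $q\ge1$ legs $\bar\psi$, $q$ legs $\psi$ and $m$ legs $A$. Summing over labels, put
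$$|V_{q,m}|=\max_i\sup_{x_i}\int|V_{q,m}(x)|(1+\operatorname{diam}x)^4\prod_{j\ne i}dx_j,$$
$$\|V\|_\circ=\sum|V_{q,m}|,\qquad\|V\|=\sum G^{2q}|V_{q,m}| .$$
Here $G=2e^2(1+\gamma)$, and $\gamma\ge1$ bounds all Gram constants below, independently of $L$. The *strong* norms use exponent 5 instead of 4. The *localized* norms integrate over all positions. The same definitions apply on $\mathbb Z^2$.

Let $\mathbb E_g$ be the Gaussian with weight $e^{(\bar\psi,g^{-1}\psi)}$. We identify covariances with their symbols and put $\|g\|=\int|\hat g|+\sup(1+|x|)^8|g(x)|$. Write
$$\log\mathbb E_ge^{V(\psi+\cdot)}=I_gV+\mathcal S,$$
where $\mathcal S$ is the part without fermions. Its constant term is measured per unit volume.

**Lemma 4.** *On a ball whose radius depends only on $\|g\|$, the pair $(I_gV,\mathcal S)$ is analytic in $(g,V)$, from $\|\cdot\|$ to $\|\cdot\|_\circ$. The following bounds hold for $I_gV$ and for $\mathcal S$, and (a) also holds in the strong norms.*

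*(a) $\|I_gV-I_{g'}V'\|_\circ\le2\|V-V'\|+C\|g-g'\|\,\|V\|$.*

*(b) Adding a small localized potential $O$ to $V$ changes the output by at most $2\|O\|$ in the localized norms.*

*(c) On a twisted torus with shortest period $R$, both bounds hold without spatial weights. Integration and periodization commute up to an error $CR^{-4}\|V\|$, and up to $CR^{-4}\|O\|$ for the change in (b).*

*Proof.* Apply (E2) to the cumulant of order $p\ge2$, with vertices having $l_i=2q_i$ fermion legs. Choosing the external legs and bounding the determinant costs $\prod(1+\gamma)^{l_i}$.

There are $(p-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and at most $\prod l_i^{d_i}$ ways to attach their lines. The sum over degrees is at most $p!\prod e^{2l_i}$.

The spatial weight is submultiplicative along the tree. Integrating from the leaves bounds the order-$p$ term by $(C_0\|g\|)^{p-1}\|V\|^p$. The linear term has norm at most $\|V\|$. This gives analyticity, and (a) follows by multilinearity and Cauchy's estimate.

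For (b), root the tree at a localized vertex. Bound each line leading to another localized vertex in supremum norm.

For (c), unfold the tree lines to the plane. The two expansions then differ only in the determinant entries. If all points lie within $R/2$ of one another, these entries differ by $O(R^{-4})$. Interpolate between the two covariances and bound the cofactors by (E2). The spare factor 2 in $G$ absorbs the number of entries. In all other terms the spatial weight exceeds $(R/2)^4$. ∎

### 4.2 Changing frame and rescaling

Let $\chi$ be a smooth radial cutoff, equal to $1$ on $|k|\le1$ and supported in $|k|\le2$. Put $D_\omega(k)=ik_1+\omega k_2$.

A *frame* consists of a cutoff and an affine symbol for each $\omega$. The standard frame is $\mathsf F_0=(\chi,D)$. Let $\mathsf F=(\chi_1,D_1)$ and $\mathsf F'=(\chi_2,D_2)$ be frames such that $\chi_1=1$ near $\operatorname{supp}\chi_2$, $\chi_2=1$ near the zero of $D_2$, and $\ell=D_2-D_1$ is small. Define
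$$S_{\mathsf F,\mathsf F'}V=I_g\big(V-(\bar\psi,\ell\psi)\big),\qquad g=\frac{\chi_1}{D_1+\chi_1\ell}-\frac{\chi_2}{D_2}.$$
The singularities cancel, so $g$ is smooth. On a torus, moving $\ell$ into the Gaussian weight and splitting the covariance gives
$$\mathbb E_{\chi_1/D_1}e^V=\prod_{\omega,k}\Big(1+\frac{\chi_1\ell}{D_1}\Big)\;e^{\mathcal S}\;\mathbb E_{\chi_2/D_2}e^{S_{\mathsf F,\mathsf F'}V}.\tag{2}$$

Call a potential *symmetric* if it is translation invariant and, for each $\omega$, has equally many legs $\bar\psi_\omega$ and $\psi_\omega$.

**Lemma 5.** *For three such nested frames and small symmetric source-free $V$,*
$$S_{\mathsf F',\mathsf F''}S_{\mathsf F,\mathsf F'}V=S_{\mathsf F,\mathsf F''}V$$
*on fields with Fourier support in $\{\chi_2=1\}$.*

*Proof.* By Lemma 4(c) it suffices to work on large tori with generic twists. Put $\mathcal G_{\mathsf F,V}(\phi)=\mathbb E_{\chi_1/D_1}e^{V-(\bar\phi,\psi)-(\bar\psi,\phi)}$ and $V'=S_{\mathsf F,\mathsf F'}V$. For $\phi$ supported in $\{\chi_1=1\}$, shifting the integration variable by $\phi$ gives
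$$\mathbb E_{\chi_2/D_2}e^{V'(\phi+\cdot)}=\text{const}\cdot e^{(\bar\phi,D_2\phi)}\,\mathcal G_{\mathsf F,V}(D_2\phi).$$
The same shift, applied directly to the left side, shows that $\mathcal G_{\mathsf F',V'}$ is proportional to $\mathcal G_{\mathsf F,V}$ on $\{\chi_2=1\}$.

Now use the displayed identity with target frame $\mathsf F''$. The exponentials of the two sides of the claim have proportional Gaussian convolutions. Convolution is invertible on a finite Grassmann algebra, and both sides of the claim vanish at $\psi=0$. ∎

Fix a smooth radial $\hat\zeta$, equal to $1$ on $|k|\le3$ and supported in $|k|\le4$. Take $Z_\omega\in\mathbb C$ near $1$, $k_\omega\in\mathbb R^2$ near $0$, and a real symmetric matrix $H$ near $1$ with $\det H=1$. They define the frame
$$\mathsf F'=\big(\chi(LH(k-k_\omega)),\ Z_\omega D_\omega(H(k-k_\omega))\big).\tag{3}$$
Let $T$ be the substitution
$$\psi_\omega(x)\mapsto(LZ_\omega)^{-1/2}e^{ik_\omega\cdot x}(\zeta*\psi_\omega)(H^{-1}x/L),\qquad A(x)\mapsto L^{-1}(\zeta*A)(H^{-1}x/L),$$
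with the opposite phase for $\bar\psi_\omega$. It turns $\mathsf F'$ into $\mathsf F_0$. Convolution with $\zeta$ does not alter the fields that remain to be integrated.

Call $V$ *tame* if its kernels with $q+m\le2$ are symmetric. Then write
$$V=\sum_\omega(\bar\psi_\omega,\ell_\omega\psi_\omega)+\lambda Q+\sum_\omega\int(y_\omega\cdot A)\bar\psi_\omega\psi_\omega+V^{\rm irr},\qquad Q=\int\bar\psi_+\psi_+\bar\psi_-\psi_- .$$
Here $\ell_\omega$ is the first-order Taylor polynomial at $k=0$ of the quadratic symbol. The *couplings* $\kappa=(\lambda,y_+,y_-)$ are the zero-momentum values of the corresponding kernels. In all local terms, including the one in $S_{\mathsf F,\mathsf F'}$, every field is understood to be convolved with $\zeta$.

**Lemma 6.** *For large $L$:*

*(a) $\|TV\|\le C_0L\|V\|_\circ$, and $\|TO\|\le C_0L^{-1}\|O\|_\circ$ in the localized norms.*

*(b) If $V$ is tame, then $\|(TV)^{\rm irr}\|\le C_0L^{-1}\|V\|_\circ$, in both the ordinary and strong norms.*

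*(c) If $V$ is symmetric, then $TV$ is Lipschitz in $(Z_\omega,k_\omega,H)$, with constant at most $C$ times the strong norm $\|V\|_\circ$.*

*Proof.* The norm of $V_{q,m}$ is multiplied by at most $C_0^{q+m}L^{2-q-m}$, and its localized norm by at most $C_0^{q+m}L^{-q-m}$. This proves (a), and (b) for $q+m\ge3$.

For the other kernels, absorb the phases into the kernel. Taylor-expand the factors $\zeta$ about the position of the first leg: to first order for $(q,m)=(1,0)$, and to order zero for $(2,0)$ and $(1,1)$. The Taylor terms are exactly the local part of $TV$, since a local quartic term with a repeated field vanishes. With $t=\operatorname{diam}x/L$, the remainders have weighted integral $O(t^2+t^4)$ and $O(t+t^4)$ respectively. In the strong norms $t^5$ replaces $t^4$. This gains $L^{-2}$ and $L^{-1}$, proving (b).

For (c), the phases and the dilation act on a symmetric kernel only through relative positions. Their derivatives cost at most $C(q+m)(1+\operatorname{diam}x)$. ∎

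Fix $L\ge8$ so large that $C_0/L\le1/8$.

### 4.3 The fixed points

For symmetric $V$, let $z_\omega$ be the coefficient of $D_\omega$ in $\ell_\omega$, in the basis $1,D_+,D_-$. Put
$$\mathsf F_1=(\chi(L\,\cdot),(1+z)D),\qquad \mathcal RV=TS_{\mathsf F_0,\mathsf F_1}V.$$
The map $\mathcal R$ is analytic near $0$. It commutes with three kinds of transformation:

- **Linear changes of the source components.**
- **Rotations.** Rotating $k$ by an angle $t$ multiplies $D_\omega$ by $e^{-i\omega t}$. This is compensated by a phase on $\bar\psi_\omega\psi_\omega$, and $Q$ is invariant.
- **Duality:** the exchange $\psi_+\leftrightarrow\bar\psi_+$. It preserves the Gaussians because $g$ is odd. It sends $(\lambda,y_+,y_-)$ to $(-\lambda,-y_+,y_-)$.

**Proposition 7.** *For each small complex $\kappa$ there is a unique small symmetric fixed point $V_\kappa$ of $\mathcal R$ with couplings $\kappa$ and $\ell=zD$. It is analytic in $\kappa$ in the strong norm, and $z$ and $V_\kappa^{\rm irr}$ are $O(|\kappa|^2)$.*

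*Proof.* **Step 1: all coordinates except $\kappa$.** Fix $\kappa$, take $\ell=zD$, and solve
$$z=z(\mathcal RV),\qquad V^{\rm irr}=(\mathcal RV)^{\rm irr}.$$
Since $g(x=0)=0$, the linearization of the right side at $0$ depends only on $V^{\rm irr}$. Its second component contracts, by Lemmas 4 and 6. The implicit function theorem gives a unique analytic solution $V_\kappa$, with $(z,V^{\rm irr})=O(|\kappa|^2)$.

Let $V$ be its source-free part. By uniqueness $V$ is rotation invariant, so the affine symbol of $\mathcal RV$ is again $zD$. Hence
$$\mathcal RV=V+bQ$$
for some number $b$, the beta function. We show that $b=0$.

**Step 2: shifting momenta.** For $\alpha=(\alpha_+,\alpha_-)\in\mathbb R^4$, let $\tau_\alpha$ substitute $e^{i\alpha_\omega\cdot x}\psi_\omega$ for $\psi_\omega$ and $e^{-i\alpha_\omega\cdot x}\bar\psi_\omega$ for $\bar\psi_\omega$. On frames it replaces $k$ by $k+\alpha_\omega$. It preserves symmetric potentials.

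Freeze $z$ at its value for $V$, which is also its value for $V+bQ$, and define
$$\mathcal R_\alpha=TS_{\tau_\alpha\mathsf F_0,\mathsf F_1}\tau_\alpha .$$
This shifts the theory and then reads it in the unshifted next frame.

Put $\mathsf F_2=(\chi(L^2\,\cdot),(1+z)^2D)$. By Lemma 5, going from $\tau_\alpha\mathsf F_0$ to $\mathsf F_2$ through $\mathsf F_1$ or through $\tau_\alpha\mathsf F_1$ gives the same result. After rescaling, this says
$$\mathcal R_0\mathcal R_\alpha V=\mathcal R_{L\alpha}\mathcal R_0V .$$
Let $\Delta(V)=\partial_\alpha\mathcal R_\alpha V|_{\alpha=0}$, extended complex-linearly to $\mathbb C^4$. Differentiating $\tau_\alpha$ costs one power of the diameter, so $\Delta$ is analytic from the strong norm to the ordinary norm. Let $\mathcal M$ be $L^{-1}$ times the derivative of $\mathcal R_0$ at $V+bQ$, acting on symmetric source-free potentials. Differentiation in $\alpha$ gives
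$$\mathcal M\,\Delta(V)=\Delta(V+bQ).\tag{4}$$

**Step 3: three computations at $V=0$.** Put $\mathcal N_\omega=\int\bar\psi_\omega\psi_\omega$.

First, at $V=0$ the operator $\mathcal M$ fixes $\mathcal N_\pm$ and multiplies the other local terms by $1/L$. On the quotient by the local terms its norm is at most $C_0/L^2$. So for small $V$ it has a rank-two spectral projection $\Pi$, close to one with range spanned by $\mathcal N_\pm$, and $\mathcal M$ is invertible on the range of $\Pi$.

Second,
$$\Delta(0)\alpha=L\sum_\omega D_\omega(\alpha_\omega)\mathcal N_\omega .$$
Let $E_0\subset\mathbb C^4$ be its two-dimensional kernel, and let $E_1$ be a complement.

Third, in a direction $\alpha\in E_0$ only the covariance varies, by $\alpha_\omega\cdot\nabla\chi/D_\omega$. Take $\alpha_+=0$ and $\alpha_-=(1,i)$. Contracting the two minus fields in $Q$ gives
$$\partial_\lambda\Delta(\lambda Q)\alpha\big|_{\lambda=0}=L\,\mathcal N_+\int\frac{\chi'(|k|)}{i|k|}\frac{dk}{(2\pi)^2}=\frac{iL}{2\pi}\,\mathcal N_+\ne0.\tag{5}$$
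This is the chiral anomaly.

**Step 4: $b=0$.** Consider the $2\times2$ matrix
$$\mathsf t(V')=\big(\Pi\Delta(V')|_{E_1}\big)^{-1}\,\Pi\Delta(V')|_{E_0}.$$
Since $\mathcal M$ commutes with $\Pi$, equation (4) gives $\mathsf t(V+bQ)=\mathsf t(V)$. By (5), the derivative of $\mathsf t$ in direction $Q$ is close to a fixed nonzero matrix along the whole segment from $V$ to $V+bQ$. Hence $b=0$.

Equation (4) now also shows that $\mathcal M$ is the identity on the range of $\Pi$, so $\Pi\mathcal M=\Pi$.

**Step 5: the source couplings.** We now have $\mathcal RV_\kappa=V_\kappa+\sum_\omega\int(b_\omega\cdot A)\bar\psi_\omega\psi_\omega$ for some vectors $b_\omega$. Let $V^A$ be the part of $V_\kappa$ linear in $A$, evaluated at a constant source. The corresponding part of $\mathcal RV_\kappa$ is $\mathcal MV^A$. Applying $\Pi$ gives $\sum_\omega(b_\omega\cdot A)\Pi\mathcal N_\omega=0$, so $b_\pm=0$. ∎

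### 4.4 The flow of a weak model

**Initial step.** Choose a real invertible matrix $B$ with $\mu_u(\omega p+k)=D_\omega(Bk)+O(|k|^2)$. Integrate out the smooth covariance
$$\Big(1-\sum_\omega\chi(B(k-\omega p)/s)\Big)\Big/\mu_u .$$
Then substitute
$$\psi(v)\mapsto\Big(\frac{s}{|\det B|}\Big)^{1/2}\sum_\omega e^{i\omega p\cdot v}(\zeta*\psi_\omega)(sB^{-\mathsf T}v),\qquad A(v)\mapsto\iota s\,(\zeta*A)(sB^{-\mathsf T}v),$$
with the opposite phase for $\bar\psi$. For fixed $s$, the resulting potential is as small as we wish when $\epsilon$ and the source normalization $\iota$ are small.

The remaining covariance is $\chi/\tilde D$, where $\tilde D=D+O(s)$ with all derivatives on $\operatorname{supp}\chi$. Move the quadratic term $(\tilde D-D)\chi(4\,\cdot)$ into the potential. Integrate out the difference between the new covariance and $\chi(L\,\cdot)/D$, and apply $T$ with $(Z_\omega,k_\omega,H)=(1,0,1)$. We obtain $V_0$ in the standard frame, with $\|V_0\|\le Cs$.

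**Later steps.** Reality of the model gives $\ell_-(k)=\overline{\ell_+(-k)}$. By polar decomposition, the symbol $D+\ell(V_j)$ therefore has the form (3), with $Z_-=\bar Z_+$, $k_-=-k_+$ and a common matrix $H_j$. Use that frame, and set
$$V_{j+1}=TS_{\mathsf F_0,\mathsf F'}V_j .$$
At step $j$, the lattice site $v$ has position $s_jB_jv$, where
$$s_j=sL^{-j-1},\qquad B_0=B^{-\mathsf T},\qquad B_{j+1}=H_j^{-1}B_j.$$
The field $\psi_\omega$ carries the phase $e^{i\omega p_j\cdot v}$, and $p_j=p+O(s^2)$ as long as $\|V_j\|=O(s)$.

Every $V_j$ is tame, as are the outputs of $I_g$. Indeed, by lattice translation invariance, a kernel with $q+m\le2$ has total momentum in
$$s_j^{-1}B_j^{-\mathsf T}(cp_j+2\pi\mathbb Z^2),$$
where $c\in\{0,\pm2,\pm4\}$ is its imbalance of labels. Each leg has momentum at most 4. Since $4p\notin2\pi\mathbb Z^2$ and $s$ is small, both $c$ and the total momentum vanish.

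**Proposition 8.** *There is $\kappa=(\lambda,y_+,y_-)=O(s)$ such that*
$$\|V_j-V_\kappa\|+|H_j-1|\le Cs2^{-j}.$$
*In particular $B_j\to B_\infty=B^{-\mathsf T}+O(s)$. Moreover,*
$$\iota^{-1}y_\omega\cdot A=-iD_\omega(BA)+O(s)|A|.\tag{6}$$

*Proof.* Suppose $\|V_j\|\le\eta$. Compare $V_j$ with the fixed point having the same couplings $\kappa_j$. Let $a_j$ be the distance between their irrelevant parts, and $b_j$ the distance between their affine symbols.

Each potential has its own affine part removed before integration. So by Lemma 4, the outputs of the two integrations differ by at most $2a_j+C\eta b_j$. By Lemma 6(c), using different rescalings on the fixed point costs a further $C\eta b_j$. Finally, replacing $\kappa_j$ by $\kappa_{j+1}$ moves $(z,V^{\rm irr}_\kappa)$ by at most $C\eta|\kappa_{j+1}-\kappa_j|$. Lemma 6 therefore gives
$$a_{j+1}\le\tfrac14a_j+C\eta(a_j+b_j),\qquad b_{j+1}+|\kappa_{j+1}-\kappa_j|\le Ca_j+C\eta b_j .$$
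For small $\eta$, the quantity $a_j+b_j/(8C)$ at least halves at each step. It starts at $O(s)$. So the orbit stays in the ball and converges as claimed.

For (6), the rescaled dimer term has exactly the stated coefficient. Terms linear in $A$ evolve linearly and are unaffected by higher powers of $A$. We may therefore repeat the argument modulo $A^2$, with $\iota$ a small constant independent of $s$. Then $a_0+b_0=O(s)$ still holds, so $y_\omega$ changes by $O(s)$ in total. ∎

**Localized perturbations.** Add a small localized lattice potential $O$ to $V(\cdot,0)$, and run the flow with unchanged frames. By Lemmas 4(b) and 6(a), the perturbation at least halves at each step. The constants it generates sum to an analytic function $\mathcal W(O)$.

For $O=V(\cdot,A)-V(\cdot,0)$, with $A$ small in $\ell^1$, write this function as $\mathcal W(A)=\sum_m\mathcal W^{(m)}(A)$.

The kernel $\mathcal W^{(m)}(v_1,\dots,v_m)$ tends to zero as the diameter of its arguments grows. Indeed, the contribution of step $j$ is at most $C_{m,s}2^{-j}$. It also tends to zero for fixed $j$, by the spatial weights in Lemma 4 with the source legs retained.

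**Lemma 9.** *For every small $s$ there is a weak model with limiting coupling $\lambda\ne0$.*

*Proof.* Take the interaction $t\sum_v\bar\psi(v)\psi(v)\bar\psi(v+e)\psi(v+e)$, where $e\in\mathbb Z^2$ satisfies $\sin(p\cdot e)\ne0$ and $t\ne0$ is tiny. Set $A=0$.

Write the nonquadratic part of $V_j$ as $\lambda_jQ+Y_j$. Then $\lambda_0=(1+O(s))\,4t\sin^2(p\cdot e)/|\det B|$, and $\|Y_0\|\le Cs|\lambda_0|$ by the Taylor estimate of Lemma 6.

Suppose $\lambda=0$. Then $\|V_j\|\le Cs2^{-j}$ by Proposition 8. Quadratic potentials remain quadratic under integration. So with $e_j=Cs2^{-j}(|\lambda_j|+\|Y_j\|)$,
$$\|Y_{j+1}\|\le\tfrac14\|Y_j\|+e_j,\qquad|\lambda_{j+1}-\lambda_j|\le C\|Y_j\|+e_j .$$
By induction $|\lambda_j-\lambda_0|\le Cs|\lambda_0|$ for all $j$, a contradiction. ∎

## 5. The torus and the prescribed slope

In this section, sums and products over $k$ run over the twisted momentum grid, which has $N$ points.

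**Lemma 10.** *Suppose $\phi$ has oscillation at most $\varepsilon$ on each ball of radius $2/n$ around $\pm p$. Suppose also that $|\partial^l\phi|\le\varepsilon\,\mathrm{dist}(k,\pm p)^{-l}$ for $1\le l\le3$ outside the balls of radius $1/n$. Then, for every twist,*
$$\sum_k\phi(k)=N\int\phi\,\frac{dk}{(2\pi)^2}+O(\varepsilon).$$

*Proof.* Use a cutoff at scale $1/n$ to make $\phi$ constant near each of $\pm p$. This changes both sides by $O(\varepsilon)$. Now $\|\partial^3\phi\|_1\le C\varepsilon n$. By Poisson summation, the error is at most $CN\varepsilon n\sum_{x\in\Lambda\setminus0}|x|^{-3}=O(\varepsilon)$. ∎

Let $Z^0_w$ count perfect matchings of winding $w$. Put $Z^0(u)=\sum_wZ_w^0e^{u\cdot w}$ and $P_u(w)=Z_w^0e^{u\cdot w}/Z^0(u)$. The next lemma is a weak but uniform form of the winding asymptotics of [KSW].

**Lemma 11.** *We have $P_u(w)\le Ce^{-c|w-N\nabla\mathfrak f(u)|/n}$. For every $R$ and all large $n$, we have $P_u(w)\ge c_R>0$ for all $w\in\Lambda$ with $|w-N\nabla\mathfrak f(u)|\le Rn$.*

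*Proof.* Let $|\mu|_n$ equal $1/n$ within distance $1/n$ of $\pm p$, and $|\mu_u|$ elsewhere. Lemma 10 gives $\prod_k|\mu|_n\asymp e^{N\mathfrak f(u)}$.

The sign $\sigma(w)$ is $4\Lambda$-periodic. So by (1), $Z^0(u)$ is a linear combination of 16 twisted determinants with bounded coefficients. It also dominates every twisted determinant. Some twist keeps the grid at distance $c/n$ from $\pm p$. Hence
$$Z^0(u)\asymp\max_\vartheta\Big|\prod_k\mu_u\Big|\asymp\prod_k|\mu|_n\asymp e^{N\mathfrak f(u)}.\tag{7}$$
Comparing $u$ with $u+\tau/n$ gives the upper bound.

Next, for primitive $l\in\Lambda$ and $0\le i\le j$,
$$Z^0_wZ^0_{w+jl}\le Z^0_{w+il}Z^0_{w+(j-i)l}.\tag{8}$$
To see this, superpose two matchings counted on the left. Their $m$ noncontractible loops all have class $\pm l$, and the two matchings can be exchanged along each loop independently. The left side counts $\binom m{(m+j)/2}$ of these choices. The right side counts $\binom m{(m+j)/2-i}$, which is at least as large.

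Suppose the lower bound fails along a sequence. Identify $\Lambda$ with $\mathbb Z^2$, placing the offending winding at the origin, and take a pointwise subsequential limit of $P_u$. Its support $\mathcal G$ misses the origin.

By (8), $\mathcal G$ contains every lattice point on a segment between two of its points. Also, $\mathcal G$ meets every ball of some fixed radius. Indeed, the upper bound gives $P_{u+\tau/n}$ an atom of mass at least $c$ near its centre. That atom has $P_u$-mass at least $c_\tau$, and the centres cover the plane as $\tau$ varies.

It follows that some row above the horizontal axis contains points of $\mathcal G$ arbitrarily far to the right, and hence a half-line. So does some row below the axis. Vertical segments then give a point of $\mathcal G$ on the positive axis. Likewise there is one on the negative axis. Hence $0\in\mathcal G$, a contradiction. ∎

Let $\mathfrak Z(\vartheta)$ be the torus integral of a weak model at $A=0$. Let $\mathfrak Z(\vartheta;O)$ include a small localized perturbation. In both we allow the $O(e^{-cn})$ corrections of §3.

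**Proposition 12.** *There are $\bar u=u+O(s)$ and $\mathcal K\ne0$, depending on $u$ and $n$ but not on $\vartheta$, such that, uniformly in $u$ and $\vartheta$ for large $n$,*
$$\frac{\mathfrak Z(\vartheta)}{\mathcal K}=\frac{\prod_k\mu_{\bar u}(k)}{Z^0(\bar u)}+O(s),\qquad \mathfrak Z(\vartheta;O)=e^{\mathcal W(O)}\mathfrak Z(\vartheta)+o(|\mathcal K|).\tag{9}$$

*Proof.* By continuity we may take $\vartheta$ generic. Apply (2) repeatedly, using the frames of the planar flow. Let $R_j\asymp ns_j$ be the shortest period at step $j$. Stop at the first step $j_n$ with $R_{j_n}<L$. Until then the Gram constants are bounded independently of $L$.

*Finite-size errors.* Let $e_j$ be the distance between the torus potential and the periodization of $V_j$. Lemmas 4 and 6 give
$$e_{j+1}\le C_0Le_j+CsR_j^{-4},$$
so $e_j\le CsR_j^{-4}$. The constants generated along the flow thus equal a number independent of $\vartheta$, plus an error $\sum_jO(sR_j^{-2})=O(s)$.

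*Determinants.* The free determinant and the products in (2), including the one from the initial step, combine into $\prod_k\tilde\mu(k)$. The symbol $\tilde\mu$ vanishes only at $\pm p_{j_n}$. Choose $\bar u$ so that $\mu_{\bar u}$ has the same zeros; then $\bar u=u+O(s^2)$.

Consider the annulus between two consecutive cutoff supports, in the coordinates of that step. There both $\tilde\mu$ and $\mu_{\bar u}$ are constant multiples of $D+O(s)$ in $C^3$. In the last ball the same holds, with errors vanishing at the centre. Outside the first cutoff, $\tilde\mu=\mu_u$. So $\log(\tilde\mu/\mu_{\bar u})$ satisfies Lemma 10 with $\varepsilon=Cs$. Therefore
$$\prod_k\tilde\mu=\text{const}\cdot e^{O(s)}\prod_k\mu_{\bar u},$$
with the constant independent of $\vartheta$.

*The last modes.* Only boundedly many modes remain. Their Gaussian expectation is multilinear in the numbers $\chi/D$, so it equals
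$$1+O(s)\prod(1+|D(k)|^{-1}).$$
By (7), the last product times $\prod_k|\mu_{\bar u}|$ is $O(Z^0(\bar u))$. This proves the first formula.

*The perturbation.* It also halves at each step on the torus. For each fixed step, the constant it generates converges to the planar one, by Lemma 4(c). Its effect on the last integral is $o(|\mathcal K|)$, by the preceding bound. This proves the second formula. ∎

Return to the interface models. Let $\mathbb P_n$ be the law of flows and shapes given $w=w_n$.

**Proposition 13.** *The laws $\mathbb P_n$ converge locally to a translation-invariant law $\mathbb P$, together with all moments of flows and extents. For small finitely supported $A$,*
$$\mathbb Ee^{\langle A,J\rangle}=e^{\mathcal W(A)}.$$
*The flow $J$ is mixing under $\mathbb P$.*

*Proof.* Taking Fourier coefficients in (9) and using (1) gives
$$Z_we^{u\cdot w}/|\mathcal K|=P_{\bar u}(w)+O(s).\tag{10}$$
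The 16 twists give $Z(u):=\sum_wZ_we^{u\cdot w}\le C|\mathcal K|$. By Lemma 11, every maximizer of $Z_we^{u\cdot w}$ lies within $Cn$ of $N\nabla\mathfrak f(\bar u)$.

*Choosing the weights.* Let $u_n$ minimize the convex function
$$u\mapsto\max_w\big(\log Z_w+u\cdot(w-w_n)\big)$$
over $\mathcal U$. For $u\in\partial\mathcal U$, every maximizer $w$ satisfies $(u-u_0)\cdot(w-w_n)>0$, by strict convexity of $\mathfrak f$ and smallness of $s$. So $u_n$ is interior, and $w_n$ is a convex combination of the maximizers at $u_n$. Lemma 11 and (10) now give
$$Z_{w_n}e^{u_n\cdot w_n}\ge c|\mathcal K|.$$

*Local observables.* Let $\Phi$ be a function of flows and shapes on a finite set $W$ of triangles, growing at most polynomially in flows and extents. Put
$$O_\Phi=\sum\Phi\prod\mathrm{wt}\;e^{\langle u,J\rangle}\Psi_J,$$
summed over disjoint families of pieces that each meet $W$ and together cover it. Multiplying the integrand of (1) by $O_\Phi$ inserts $\Phi$.

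By Lemma 2(b), $O_\Phi$ is localized, and $O_\Phi^2=0$. Apply (9) to $tO_\Phi$ and put $\langle\Phi\rangle_u=\partial_t\mathcal W(tO_\Phi)|_{t=0}$. The Fourier coefficient at $w_n$ gives
$$\mathbb E_n\Phi=\langle\Phi\rangle_{u_n}+o(1).$$
Now consider the law on all windings tilted by $e^{u\cdot w}$. The 16 twists show that the mean of $\Phi$ under this law converges to $\langle\Phi\rangle_u$, uniformly in $u$. So $\langle\Phi\rangle_u$ is continuous in $u$.

*Convergence of $u_n$.* By (10), three neighbouring noncollinear windings each have tilted probability at least $c$. So the Hessian of $N^{-1}\log Z(u)$ is bounded below on $\mathcal U$. In the limit,
$$|\langle\mathbf J(0)\rangle_u-\langle\mathbf J(0)\rangle_{u'}|\ge c|u-u'|.$$
Since $\langle\mathbf J(0)\rangle_{u_n}=w_n/N+o(1)$ converges, so does $u_n$. This proves local convergence with all moments.

Applying (9) with sources gives the Laplace transform, with $\mathcal W$ taken at $u=\lim u_n$. The cumulants of $J$ tend to zero at large separation, by §4.4. Polynomials are dense in $L^2$ because $J$ has exponential moments. Hence $J$ is mixing. ∎

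## 6. Gaussian fluctuations

Let $\mathcal A$ be the space of Schwartz functions with compactly supported Fourier transform. Let $\mathcal A_0\subset\mathcal A$ consist of those whose Fourier support avoids $0$. Convergence means Schwartz convergence with a common compact Fourier support.

Put $\mathcal D_ra=r^{-1}a(\cdot/r)$. For a constant symmetric matrix $c$, write $c(a)=\int a^{\mathsf T}ca$. This *contact term* is invariant under $\mathcal D_r$.

### 6.1 The limit is computed at the fixed point

Let $\mathcal W_\kappa(a)$ be the sum of the constants generated by the localized perturbation $V_\kappa(\cdot,a)-V_\kappa(\cdot,0)$. We work at a fixed order $m\ge2$ in $a\in\mathcal A$, so $a$ need not be small.

For large $r$, convolution with $\zeta$ fixes $\mathcal D_ra$. Hence
$$\mathcal W_\kappa(\mathcal D_{Lr}a)-\mathcal W_\kappa(\mathcal D_ra)=\mathcal S_\kappa(\mathcal D_{Lr}a),$$
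where $\mathcal S_\kappa$ is the fermion-free output of one step. Its order-$m$ part is $O(r^{2-m})$. For $m=2$ it equals $c_\kappa(a)+O(1/r)$, where $c_\kappa$ is the integral of its kernel. So the limit
$$F_\lambda^{(m)}(y_+\cdot a,\ y_-\cdot a):=\lim_{i\to\infty}\big[\mathcal W_\kappa^{(m)}(\mathcal D_{L^i}a)-1_{m=2}\,i\,c_\kappa(a)\big]$$
exists and is analytic in $\lambda$.

Uniqueness of $V_\kappa$ and the symmetries of §4.3 have three consequences. The limit depends on $y_\pm$ and $a$ only through the pair $a_\pm=y_\pm\cdot a$, as written. It is translation invariant and rotation covariant. It satisfies
$$F_{-\lambda}(-a_+,a_-)=F_\lambda(a_+,a_-).\tag{11}$$

For a weak model, put $(\mathsf Ya)_\omega=\iota^{-1}y_\omega\cdot a\circ B_\infty^{-1}$.

**Lemma 14.** *Every sequence $r\to\infty$ has a subsequence with the following property. There are $t>0$ and matrices $c_r=O(\log r)$ such that, whenever $a_r\to a$ in $\mathcal A$,*
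$$\mathcal W^{(m)}(\mathcal D_ra_r)-1_{m=2}\,c_r(a_r)\to F^{(m)}_\lambda(\mathcal D_t\mathsf Ya).\tag{12}$$

*Proof.* At step $j$ the source is $\iota^{-1}\mathcal D_{rs_j}(a_r\circ B_j^{-1})$. Choose $j_r$ with $rs_{j_r}\in[1,L)$, and pass to a subsequence with $rs_{j_r}\to t$. Let $c_r$ be the sum of the contact terms from all steps before $j_r$, including the initial one.

Fix a large $i$. By the estimates above, the steps before $j_r-i$ contribute their contact terms plus $O(L^{-i})$. By Proposition 8 and the geometric decay of localized perturbations, the contribution of all later steps converges to $\mathcal W_\kappa(\iota^{-1}\mathcal D_{tL^i}(a\circ B_\infty^{-1}))$. Each of the last $i$ contact terms converges to that of the fixed point. Now let $i\to\infty$. ∎

### 6.2 Gauge invariance and duality

Define $\nabla^\#\phi$ by $\nabla^\#\phi(v)\cdot\delta_i=\phi(v+\delta_i)-\phi(v)$. Every unit flow on the torus satisfies $\langle\nabla^\#\phi,J\rangle=0$.

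So the torus integral of any weak model is unchanged by $A\mapsto A+\nabla^\#\phi$. By (7) and (9), some twist has $|\mathfrak Z(\vartheta)|\ge c|\mathcal K|$. Therefore
$$\mathcal W(A+\nabla^\#\phi)=\mathcal W(A).\tag{13}$$
For $\phi\in\mathcal A_0$, we have $\nabla^\#[\phi(\cdot/r)]=\mathcal D_ra_r$ with $a_r=\nabla\phi+O(1/r)$.

**Proposition 15.** *For all small $\lambda$, on $\mathcal A_0$, the forms $F_\lambda^{(m)}$ vanish for $m\ge3$, and $F^{(2)}_\lambda$ is dilation invariant.*

*Proof.* Let $G_\lambda$ be the symmetric multilinear form associated with $F_\lambda^{(m)}$ for some $m\ge3$, or with $F_\lambda^{(2)}\circ\mathcal D_{t'}-F_\lambda^{(2)}$ for some $t'>0$. In the second case the contact terms in (12) cancel. So by (12) and (13), if $\lambda$ comes from a weak model, then $G_\lambda$ vanishes whenever one argument has the form $\mathsf Y\nabla\phi$.

Use the models of Lemma 9 with $s\to0$. Their couplings are nonzero and tend to $0$. By (6), after a linear change of variable in $\phi$, their gauge directions $\mathsf Y\nabla\phi$ tend to a constant multiple of
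$$\big(D_+(\nabla)\phi,\ D_-(\nabla)\phi\big).$$

Suppose $G_\lambda$ is not identically zero, and let $G$ be its first nonzero Taylor coefficient in $\lambda$. Dividing by the corresponding power of $\lambda$ and passing to the limit shows that $G$ vanishes when one argument has the displayed form.

By (11), changing the sign of the plus component in all arguments multiplies $G$ by $\pm1$. So $G$ also vanishes when one argument is $(-D_+(\nabla)\phi,D_-(\nabla)\phi)$.

The operators $D_\pm(\nabla)$ are invertible on $\mathcal A_0$, so these two families span all pairs. Thus $G=0$, a contradiction. ∎

### 6.3 The covariance

On $\mathcal A_0$, the form $F_\lambda^{(2)}$ is invariant under translations and dilations, and covariant under rotations. Its symbol therefore has constant off-diagonal entries, and diagonal entries
$$\mathsf c_\omega(\lambda)\,D_{-\omega}(k)/D_\omega(k),$$
with $\mathsf c_\pm$ analytic.

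Consequently $F_\lambda^{(2)}\circ\mathsf Y$ has a symmetric matrix symbol $\Sigma(k)$. Its entries are quadratic forms divided by $\mathsf Q(k)=|B_\infty^{-\mathsf T}k|^2$.

Polarize (12) and put a gauge direction in one argument. By (13), $(c_r+\Sigma(k))k\to0$ weakly on $k\ne0$. So $c_r$ converges to the unique constant matrix $c$ with $(c+\Sigma(k))k=0$.

A symmetric matrix of quadratic forms that annihilates $k$ is a multiple of $k^\perp(k^\perp)^{\mathsf T}$. Indeed, its off-diagonal entry is divisible by both $k_1$ and $k_2$. Hence
$$c+\Sigma(k)=\varsigma\,\frac{k^\perp(k^\perp)^{\mathsf T}}{\mathsf Q(k)},\tag{14}$$
where $\varsigma$ does not depend on the subsequence. By (6), $y_\pm\ne0$. So $\varsigma=0$ exactly when $\mathsf c_+(\lambda)=\mathsf c_-(\lambda)=0$.

Put
$$\bar h(v)=h(v)-h(0)+\rho_1v_1+\rho_2v_2,\qquad h_r(f)=r^{-2}\sum_vf(v/r)\bar h(v).$$
Both are centred functions of $J$.

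**Proposition 16.** *We have $\mathbb E\bar h(v)^2\le C\log(2+|v|)$. There is $\varsigma'>0$ such that, for real Schwartz $f$ with $\int f=0$, the variable $h_r(f)$ converges to a centred Gaussian of variance $\varsigma'\int|\hat f|^2/\mathsf Q$. This convergence also holds under every probability law absolutely continuous with respect to $\mathbb P$.*

*Proof.* The vector $\mathbf J$ is a discrete version of $(-\partial_2h,\partial_1h)$. For $f\in\mathcal A_0$, division in Fourier space and summation by parts give
$$h_r(f)=\langle\mathcal D_ra_r,J-\mathbb EJ\rangle,$$
with $a_r\to a$ in $\mathcal A_0$ and $\partial_2a_1-\partial_1a_2=f$. By (12) and Proposition 15, all cumulants of order at least three tend to zero. By (14), the variance has the stated form, with $\varsigma'$ a fixed positive multiple of $\varsigma$.

*General test functions.* Since $c_r$ is bounded, (12) also bounds the variance of $\langle\mathcal D_ra,J\rangle$ when $\hat a$ is constant near $0$. So the spectral measure of $\mathbf J$ gives mass $O(r^{-2})$ to the ball of radius $1/r$.

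Summing over dyadic annuli gives the logarithmic bound. It also gives
$$\limsup_r\mathbb Eh_r(f)^2\le C\sum_{i\in\mathbb Z}\ \sup_{2^i\le|k|\le2^{i+1}}|\hat f(k)|^2 .$$
Cutting off $\hat f$ near $0$ and $\infty$ extends the convergence to all the stated $f$.

*Nondegeneracy.* Everything so far applies to free dimers at $u=0$. Their flow stays quadratic, so $\lambda=0$. By (E3) their limit is nondegenerate, so $(\mathsf c_+(0),\mathsf c_-(0))\ne0$. By continuity, $\varsigma\ne0$ for small $\lambda$. Since $\varsigma'\int|\hat f|^2/\mathsf Q$ is a limit of variances, $\varsigma'>0$.

*Change of law.* We follow Eagleson [E]. We may assume that the density $\Phi$ is a function of $J$. A fixed lattice translation changes $h_r(f)$ by $o(1)$ in $L^2$. So in $\mathbb E[\Phi e^{ih_r(f)}]$ we may replace $\Phi$ by its average over any fixed box of translations, at cost $o(1)$. By mixing, these averages tend to $1$ in $L^1$. ∎

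## 7. Proof of the theorem

Let $\mathfrak m_n$ and $\mathfrak m$ be the products of $\mathbb P_n$ and $\mathbb P$ with counting measure on $h(0)\in\mathbb Z$. They are $\mathbb Z^3$-invariant $\sigma$-finite measures on spin configurations. The law of Lemma 1 is
$$\mathbf P_n=\mathfrak m_n(\,\cdot\mid\mathfrak h(0)=0).$$

Let $E$ be a cylinder event that forces a disagreement in a fixed box. The number of $\mathbb Zd$-translates of $\xi$ lying in $E$ is a local observable of polynomial growth. So by Proposition 13,
$$\mathfrak m_n(E)\to\mathfrak m(E)<\infty.\tag{15}$$

Fix the value of $h(0)$. In column $v$ we have $\xi(x)=1_{\rho\cdot x<0}$ whenever $|\rho\cdot x|>R_v$, where
$$R_v=|\bar h(v)|+|h(0)|+\text{extent}+2,\qquad \mathbb ER_v^2\le C\log(2+|v|).\tag{16}$$
By Borel–Cantelli, $\mathfrak m$-almost every vertical line is eventually $1$ below and eventually $0$ above. So $\mathfrak h$ is well defined under $\mathfrak m$.

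Invariance under vertical translations gives
$$\int_{\mathfrak h(0)=0}\ \sum_j\big(\xi(je_3)-\xi(je_3+e_i)\big)\,d\mathfrak m=\int\big(\xi(0)-\xi(e_i)\big)\,d\mathfrak m=\rho_i ,$$
with absolute convergence. For $i=3$ this says $\mathfrak m(\mathfrak h(0)=0)=\rho_3$. Define $\mathbf P=\mathfrak m(\cdot\mid\mathfrak h(0)=0)$. For $i=1,2$ it then says $\mathbf E\nabla_i\mathfrak h=-\theta_i$.

The same computation gives $\mathfrak m_n(\mathfrak h(0)=0)\to\rho_3$ and $\mathbf E_n|\nabla_i\mathfrak h|\le C$. Modulo vertical translations, $\mathbf P_n$ and $\mathbf P$ are horizontally stationary.

### Part 1: the local limit

Call a change of spin at height $j$ on a vertical line *$R$-regular* if $\xi=1$ at height $j-R$ and $\xi=0$ on $[j+R,j+2R]$.

If all changes on a line are regular, they lie within distance $R$ of the lowest one. Indeed, the first change beyond that distance would have $\xi=0$ at distance $R$ below it.

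The expected number of irregular changes on a line under $\mathbf P_n$ is
$$\frac{\mathfrak m_n(\text{irregular change at the origin})}{\mathfrak m_n(\mathfrak h(0)=0)} .$$
By (15) and dominated convergence, this tends to zero as $n\to\infty$ and then $R\to\infty$.

Fix a finite window $W\ni0$. Let $\mathcal G_R$ be the event that all vertical lines over $W$ equal $1$ below $-R$ and $0$ above $R$. The preceding estimate and the bound on $\mathbf E_n|\nabla\mathfrak h|$ give
$$\lim_{R\to\infty}\limsup_n\mathbf P_n(\mathcal G_R^c)=0 .$$

Let $E$ be an event determined by $\mathfrak h|_W$. The set $E\cap\mathcal G_R\cap\{\mathfrak h(0)=0\}$ is a decreasing intersection of cylinder events covered by (15). Hence $\limsup_n\mathbf P_n(E)\le\mathbf P(E)$. Applying this also to $E^c$ gives $\mathbf P_n(E)\to\mathbf P(E)$. Together with Lemma 1, this proves part 1.

### Part 2: the scaling limit

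Let $U_1,U_2$ be independent and uniform on $[0,1]$, and put $\xi_0(x)=\Pr(U_1+\rho_3U_2>\rho\cdot x)$. This smoothed half-space has exactly affine vertical and diagonal heights. Up to constants, they are $-\theta\cdot z$ and $-\rho_1v_1-\rho_2v_2$.

Define $\Omega v=v-(\rho_1v_1+\rho_2v_2)(1,1)$. Then $\det\Omega=\rho_3>0$ and
$$(x_1,x_2)=\Omega\pi x+(\rho\cdot x)(1,1).$$
Summing along vertical lines in the first formula and along diagonal columns in the second, we get
$$\langle\mathfrak h_r,f\rangle=\sum_{x\in\mathbb Z^3}(\xi-\xi_0)(x)\int_{(x_1,x_2)/r+[0,1/r)^2}f,$$
$$h_r(f\circ\Omega)=\sum_{x\in\mathbb Z^3}(\xi-\xi_0)(x)\,r^{-2}f(\Omega\pi x/r)+o(1).$$
The two weights differ by at most $Cr^{-3}(1+|\rho\cdot x|)$. Fix $h(0)$ and a large constant $C_1$, and split the columns into two groups.

By (16), the columns with $|v|\le C_1r$ contribute at most $Cr^{-1}\log r$ to the expected absolute difference.

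For $|v|>C_1r$, the second weight vanishes. The first is nonzero only if $v$ lies in a strip of width $Cr$. In that case it is nonzero on at most $Cr$ cubes of the column, all with $|\rho\cdot x|\ge c|v|$. By (16) and Chebyshev's inequality, these columns contribute at most
$$\sum_{v\in\text{strip},\ |v|>C_1r}\frac Cr\cdot\frac{\log|v|}{|v|^2}\le\frac{C\log r}{r}.$$

So $\langle\mathfrak h_r,f\rangle-h_r(f\circ\Omega)\to0$ in $\mathbb P$-probability for each value of $h(0)$. Since $\mathbf P\ll\mathfrak m$, the same holds in $\mathbf P$-probability.

The law of $J$ under $\mathbf P$ is absolutely continuous with respect to its law under $\mathbb P$. By Proposition 16, $\langle\mathfrak h_r,f\rangle$ therefore converges to a centred Gaussian with variance
$$\varsigma'\int\frac{|\widehat{f\circ\Omega}|^2}{\mathsf Q}=\frac{\varsigma'}{\rho_3}\int\frac{|\hat f(k)|^2}{\mathsf Q(\Omega^{\mathsf T}k)}\,dk .$$
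The denominator is a positive definite quadratic form. So this is the variance of $\langle\upsilon\,\mathrm{GFF}\circ\mathsf L,f\rangle$ for some $\upsilon>0$ and some invertible $\mathsf L$. Joint convergence follows by the Cramér–Wold device. ∎
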